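\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\newcommand\sO{\mathcal{O}}
\newcommand\sF{\mathcal{F}}
\newcommand\sM{\mathcal{M}}
\newcommand\sD{\mathcal{D}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fZ{\mathfrak{Z}}
\DeclareMathOperator{\Spec}{Spec}
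\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Approximation of formal schemes and perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any perfectoid field, we construct a quasi-compact and separated
perfectoid space of dimension two whose morphisms to rigid spaces are all
constant. Absolute noetherian approximation therefore fails for perfectoid
spaces and for formal schemes. We then show that Artin stacks repair the
failure: every quasi-compact and quasi-separated $\pi$-adic formal scheme
without $\pi$-torsion is affine over an algebraic stack of finite presentation
over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-compact and quasi-separated scheme is affine over a scheme of finite
type over $\Z$, and is an inverse limit of such schemes~\cite[Thm.~C.9]{TT}.
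Rydh conjectured that algebraic stacks behave in the same
way~\cite[Conj.~B]{Ryd16} and has since proved this~\cite[Thm.~A]{Ryd23}.

Non-noetherian objects are also central in $\pi$-adic geometry, where one
approximates them locally. For example, an affinoid perfectoid space is an
inverse limit of rigid affinoids, cf.~\cite[Lem.~6.13]{Sch}. For quasi-compact
and quasi-separated objects, there are three global questions.
\begin{enumerate}
\item Is every perfectoid space over a perfectoid field an inverse limit of
  rigid spaces?
\item Is every $\pi$-adic formal scheme affine over a formal scheme of finite
  type?
\item Is every $\pi$-adic formal scheme affine over an algebraic stack of
  finite type?
\end{enumerate}
The third question is Rydh's conjecture with a formal scheme as the source. We
know of no earlier answer to any of the three.

Our first result answers (i) in the negative, as strongly as possible.

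\begin{theoremalpha}\label{T:A}
Let $K$ be a perfectoid field. There is a quasi-compact and separated
perfectoid space $X$ of dimension two over $K$ such that every $K$-morphism
from $X$ to a rigid space factors through $\Spa K$.
\end{theoremalpha}

The space $X$ is the generic fiber of a formal scheme that is covered by two
affine open subsets. This formal scheme is a counterexample to (ii), see
Corollary~\ref{C:formal}. In contrast, (iii) has a positive answer when there
is no torsion.

\begin{theoremalpha}\label{T:B}
Let $\fX$ be a quasi-compact and quasi-separated $\pi$-adic formal scheme
without $\pi$-torsion. Then $\fX$ is affine over an algebraic stack of finite
presentation over $\Z[\pi]$.
\end{theoremalpha}

Stacks are thus needed in $\pi$-adic geometry even to approximate schemes.

The space of Theorem~\ref{T:A} is a union of surfaces $X_1,X_2,\dots$ through a
common projective line $P$. The surface $X_n$ is a disc bundle of degree $2n^2$
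over $P$, deformed by a term of size $|\pi|^n$. For large $n$, the restriction
of a morphism $f$ to $X_n$ is close to $f|_P$. If the target is of finite type,
then the positivity of the normal bundle bounds the expansion of $f$ in the
normal direction far outside the unit disc. The bound persists up to a radius
comparable to $|\pi|^{-n}$. At that radius the deformation becomes visible, and
it forces $f$ to contract $P$. The construction is inspired by the pseudoconcave
complex surfaces of Rossi~\cite{Rossi}, and the estimate by Hartogs' continuity
method.

The stacks in Theorem~\ref{T:B} are not new. They are versions of Kresch's
deformation to the intrinsic normal cone~\cite[\S5.1]{Kresch}, \cite{BF}, and
the description of deformation spaces as Weil restrictions appears in the work
of Khan and Rydh~\cite{KR}. Our observation is that a formal scheme is affine
over the stack attached to any approximation of its special fiber. The argument
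needs an invertible ideal of definition, and we leave the following open.

\begin{question}
Is every quasi-compact and quasi-separated adic formal scheme with a finitely
generated ideal of definition affine over an algebraic stack of finite
presentation over $\Z$?
\end{question}

Section~\ref{S:line} collects estimates on the perfectoid projective line. We
construct $X$ in Section~\ref{S:bouquet} and prove Theorem~\ref{T:A} in
Section~\ref{S:rigid}. Section~\ref{S:stacks}, which is independent of these,
contains the proof of Theorem~\ref{T:B}. Consequences are drawn in
Section~\ref{S:appl}.

A \emph{rigid space} is an adic space locally of finite type over a
non-archimedean field. We use the tilting equivalence freely. It preserves
topological spaces and rational subsets~\cite[Thms.~5.2 and~6.3,
Prop.~6.17]{Sch}. Given $K$, we fix $\varpi\in K^\flat$ with $0<|\varpi|<1$ and
$|p|\leq|\varpi|$, and put $\pi=\varpi^\sharp$. For a perfectoid $K$-algebra
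$A$, the map $\sharp$ induces an isomorphism
$A^{\flat\circ}/\varpi\cong A^\circ/\pi$. Exponents of power series run through
$\Z[1/p]_{\geq 0}$ unless the series lives on a rigid space.


\section{Functions on the perfectoid line}\label{S:line}

In this section $K$ is algebraically closed. We denote its residue field by $k$
and fix a coefficient field $k\subseteq K^{\flat\circ}$.

Let $P$ be the perfectoid projective line over $K$. It is glued from two
perfectoid unit discs with coordinates $T$ and $S=T^{-1}$, and we use the same
letters for the coordinates on the tilt. The underlying space of $P$ is that of
the adic projective line over $K^\flat$. By a \emph{domain} we mean a rational
subset of one of the two charts that corresponds to a closed disc with finitely
many open discs, the \emph{holes}, removed. Domains form a basis of the
topology. We write $\|g\|_D$ for the spectral norm of $g\in\sO(D)$. For the
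classical facts about rational functions that we use, see~\cite{BR}
and~\cite[Ch.~2]{FvdP}.

\begin{lemma}\label{L:approx}
Let $D$ be a domain, let $g\in\sO(D)$ and let $\epsilon>0$. There is an element
$r\in\sO(D)^\flat$ such that some power $r^{p^j}$ is a rational function without
poles on $D$, and
\[
|g-r^\sharp|(x)<\max\bigl(|g|(x),\epsilon\bigr)
\]
for every $x\in D$ of rank one. In particular,
$\max(|g|,\epsilon)=\max(|r|,\epsilon)$.
\end{lemma}
\begin{proof}
Scholze's approximation lemma~\cite[Cor.~6.7~(i)]{Sch} gives
$r\in\sO(D)^\flat$ with $|g-r^\sharp|\leq|\pi|^{1/2}\max(|g|,\epsilon)$ on $D$.
The $p$-power roots of rational functions are dense in $\sO(D)^\flat$, and
$\sharp$ is continuous.
\end{proof}

\begin{lemma}[Identity principle]\label{L:identity}
Let $B$ be $P$ or the perfectoid unit disc. Let $f\colon B\to Z$ be a morphism
to a rigid space and let $z\in Z(K)$. If $f$ maps one point of type~$2$ to $z$,
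then $f$ is the constant morphism with value $z$.
\end{lemma}
\begin{proof}
We first show that a function $g$ on a domain $D$ is zero if it vanishes at a
point $x_0$ of type $2$ or $3$. Let $x_1\in D$ be of type $2$. Cut the segment
$[x_0,x_1]$ at the finitely many points where a path to the complement of $D$
branches off. If $r$ is a rational function without poles on $D$, then $\log|r|$
is convex on each piece. By Lemma~\ref{L:approx}, so is $\max(\log|g|,-N)$ for
every $N$. Suppose that $g$ vanishes at one end of a piece. Letting $N$ tend to
infinity, we see that $g$ vanishes on the interior, and by continuity at the
other end. Thus $g$ vanishes at every point of type $2$. These points compute
the spectral norm, again by Lemma~\ref{L:approx}, so $g=0$.

Now cover $B$ by finitely many domains, each of which is mapped into an affinoid
open subset of $Z$. If $f$ maps a point of type $2$ or $3$ of one of these
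domains to $z$, then $f$ is constant on that domain by the first paragraph. The
result follows since $B$ is connected and a non-empty intersection of two
domains contains a point of type $2$.
\end{proof}

\begin{notation}[The Gauss point]\label{N:gauss}
Let $\xi\in P$ be the Gauss point and let $H$ be its completed residue field.
For a function $g$ defined at $\xi$, we write $|g|=|g|(\xi)$. Let $F$ be the
perfection of $k(T)$. Then
\[
H^\circ/\pi\cong F\otimes_k K^{\flat\circ}/\varpi .
\]
It follows that if $\{e_i\}$ is a $k$-basis of $F$, then $\{e_i^\sharp\}$ is an
orthonormal $K$-basis of $H$. In particular $|H|=|K|$, and every $g\in H^\circ$
has a reduction $\bar g\in F$.

Every $c\in\P^1(k)$ defines a valuation $\ord_c$ on $F$ with values in
$\Z[1/p]$, and $\sum_c\ord_c(e)=0$ for $e\in F^\times$. For vectors and
matrices, we take the maximum of the norms and the minimum of the orders of the
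entries.

Put $z_c=T-c$ for $c\in k$ and $z_\infty=S$; these are functions on the tilt.
Let $\Sigma\subset\P^1(k)$ be a finite set containing $0$ and $\infty$. We
denote by $D(\Sigma)$ the domain obtained from $P$ by removing the residue discs
at the points of $\Sigma$. For $c\in\Sigma$ and $\rho\in|K^\times|$ with
$\rho<1$, we denote by $D(\Sigma,c,\rho)$ the larger domain in which the disc
removed at $c$ is only $|z_c|<\rho$. It lies in the chart $|T|\leq1$ if
$c\neq\infty$ and in the chart $|S|\leq 1$ if $c=\infty$.

For fixed $c$, the domains $D(\Sigma,c,\rho)$ form a basis of neighborhoods of
the rank two specialization $\xi_c$ of $\xi$ in the direction $c$. Every
$e^\sharp$ with $e\in F$ is defined on one of them. Hence the functions defined
near $\xi_c$ are dense in $H$.
\end{notation}

\begin{lemma}\label{L:poles}
Let $g$ be a function on a domain $D\ni\xi$ with $|g|\leq 1$.
\begin{enumerate}
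\item If $D=D(\Sigma)$, then $\ord_c(\bar g)\geq0$ for every $c\notin\Sigma$.
\item If $D=D(\Sigma,c,\rho)$ and $\|g\|_D\leq\rho^{-M}$, then
  $\ord_c(\bar g)\geq-M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|g|=1$. Lemma~\ref{L:approx} with $\epsilon=1$ gives an
element $r$ with the same reduction and the same spectral norm as $g$. After
raising $r$ to the power $p^j$ and multiplying $M$ by $p^j$, we may assume that
$r$ is a rational function without poles on $D$.

The integer $\ord_c(\bar r)$ is the number of zeros minus the number of poles of
$r$ in the residue disc at $c$. This gives (i). In (ii), let $x_s$ be the Gauss
point of the disc $|z_c|\leq e^{-s}$. The function $s\mapsto\log|r|(x_s)$ is
convex on $[0,-\log\rho]$. At $s=0$ it has value $0$ and slope
$-\ord_c(\bar r)$. Hence $\rho^{\ord_c(\bar r)}\leq\|r\|_D\leq\rho^{-M}$.
\end{proof}

Functions on $P$ have no derivatives, but they have Taylor expansions with
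fractional exponents. For $\lambda\in|K^\times|$ with $\lambda<1$, let
$H_\lambda$ be the perfectoid algebra of series $\sum_a g_aw^a$ with $g_a\in H$
and $|g_a|\lambda^a\to0$. Its norm is $\max_a|g_a|\lambda^a$. The substitution
$S\mapsto S(1+w)$ defines an isometric homomorphism
$\tau^\flat\colon H^\flat\to H_\lambda^\flat$ over $K^\flat$. We write its
untilt as
\[
\tau\colon H\to H_\lambda,\qquad \tau(g)=\sum_a\tau_a(g)w^a .
\]
By functoriality, $\tau_0(g)=g$ and the coefficients $\tau_a(g)$ do not depend
on $\lambda$.

\begin{lemma}\label{L:taylor}
Let $g\in H$.
\begin{enumerate}
\item If $g\neq0$, then the norm of $\tau(g)-g$ in $H_\lambda$ is strictly less
  than $|g|$.
\item If $g\notin K$, then $\tau_a(g)\neq0$ for some $a>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\in F$ we have $\tau^\flat(e)=\sum_a e_{(a)}w^a$ with $e_{(a)}\in F$ and
$e_{(0)}=e$. Hence
\begin{equation}\label{E:sharp}
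\tau(e^\sharp)\equiv\sum_a e_{(a)}^\sharp w^a \pmod{\pi H_\lambda^\circ}.
\end{equation}
This proves (i) for $g=e^\sharp$. The general case follows by expanding $g$ in
an orthonormal basis as in Notation~\ref{N:gauss}, since the coefficients tend
to zero.

For (ii), choose the basis so that it contains $1$. After subtracting a constant
from $g$ and rescaling, we may write $g=e^\sharp+g'$ with
$e\in F\smallsetminus k$ and $|g'|<1$. As $e$ is not constant, $e_{(a)}\neq0$
for some $a>0$. Choose $\lambda$ with $\lambda^a>\max(|g'|,|\pi|)$. Then
\eqref{E:sharp} gives $|\tau_a(g)-e_{(a)}^\sharp|<1$, so $\tau_a(g)\neq0$.
\end{proof}


\section{A bouquet of surfaces}\label{S:bouquet}

We start with a linear model of the construction. It shows that the
approximation theorem for sheaves of~\cite{Ryd16} has no analogue for complete
sheaves on formal schemes.

\begin{example}\label{E:sheaf}
On the formal projective line over $\Z_p$, let $\sM$ be the extension of $\sO$
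by the completed direct sum of the sheaves $\sO(-2n)$, $n\geq1$, whose $n$th
\v{C}ech cocycle is $p^nT^{-n}$. We claim that every map from a coherent sheaf
$\sF$ to $\sM$ has zero image in $\sO$.

Suppose not. Algebraize $\sF$ and invert $p$. The resulting sheaf is a direct
sum of a torsion sheaf and line bundles, so some summand $\sO(-d)$ maps to $\sO$
by a non-zero polynomial $q$ of degree at most $d$. This map lifts to each of
the extensions of $\sO$ by $\sO(-2n)$. Hence $qT^{-n}$ is zero in
$H^1(\P^1,\sO(d-2n))$. That group has the basis $T^{-1},\dots,T^{d-2n+1}$, which
gives a contradiction when $n>d$.
\end{example}

\begin{construction}\label{C:X}
Let $K$ be any perfectoid field. Let $A_0$ and $A_1$ be the $\varpi$-adic
completions of
\begin{gather*}
K^{\flat\circ}[T,u_1,u_2,\dots]/(u_iu_j: i\neq j),\\
K^{\flat\circ}[S,v_1,v_2,\dots]/(v_iv_j: i\neq j)
\end{gather*}
respectively. The formulas
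\begin{equation}\label{E:gluing}
S=T^{-1}\Bigl(1+\sum_{n\geq1}\varpi^nT^{-n^2}u_n\Bigr),\qquad
v_n=T^{-2n^2}u_n
\end{equation}
define a homomorphism $A_1\langle S^{-1}\rangle\to A_0\langle T^{-1}\rangle$.
It is an isomorphism modulo $\varpi$. Both rings are complete and torsion-free,
so it is an isomorphism.

Pass to completed perfections and untilt. This gives two affine formal schemes
over $K^\circ$, which we glue to a formal scheme $\fX$. Their generic fibers are
affinoid perfectoid spaces $U_0$ and $U_1$. They glue along $|T|=1$ and $|S|=1$
to the generic fiber $X$ of $\fX$.
\end{construction}

We keep the names of the coordinates for their images under $\sharp$. The
monomials $T^b$ and $T^bu_n^a$, with $a>0$, form an orthonormal basis of
$\sO(U_0)$, and similarly for $U_1$. Since $ST\equiv1$ modulo $\pi$, both $\fX$
and $X$ are separated. The locus where all $u_i$ and $v_i$ vanish is the line
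$P$. Let $X_n$ be the locus where $u_i$ and $v_i$ vanish for all $i\neq n$. It
is glued from two perfectoid bidiscs. As $X$ is the union of the $X_n$, it has
dimension two.

For a domain $D$ in the chart $U_i$, we write $D\times B_n\subseteq U_i\cap X_n$
for the product of $D$ and the unit disc with coordinate $u_n$ or $v_n$. This
product structure depends on the chart. For the rest of the section, $K$ is
algebraically closed.

\begin{lemma}\label{L:convergence}
Let $D\subseteq P\cap U_0$ be a domain, let $\Omega\subseteq U_0$ be an open
subset containing $D$, and let $y\in\sO(\Omega)$. For all sufficiently large
$n$, we have $D\times B_n\subseteq\Omega$. If
$y|_{D\times B_n}=\sum_a y_{n,a}u_n^a$, then
\[
\lim_{n\to\infty}\ \max_{a>0}\|y_{n,a}\|_D=0 .
\]
The same holds in the chart $U_1$.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is a finite union of rational subsets. A rational
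subset does not change under a small perturbation of the functions that define
it. Thus $\Omega$ is defined by functions of $T,u_1,\dots,u_N$ for some $N$. It
then contains the whole affinoid perfectoid space given by $T\in D$ and
$u_1=\dots=u_N=0$. A function on that space is a series
$y_0+\sum_{n>N}\sum_{a>0}y_{n,a}u_n^a$ whose coefficients tend to zero in
$\sO(D)$.
\end{proof}

Let $\Delta_n$ be the fiber over $\xi$ of the projection from $U_0\cap X_n$ to
$U_0\cap P$. It is the perfectoid unit disc over $H$ with coordinate $u=u_n$,
and it lies in both charts.

\begin{lemma}\label{L:chart}
Let $D\subseteq P\cap U_1$ be a domain containing $\xi$. The restriction to
$\Delta_n$ of a function $\sum_a g_av_n^a$ on $D\times B_n\subseteq U_1$ is
\[
\sum_a\tau(g_a)\,T^{-2n^2a}u^a,\qquad\text{where } w=\pi^nT^{-n^2}u .
\]
The same holds for discs of any smaller radius.
\end{lemma}
\begin{proof}
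By~\eqref{E:gluing}, the tilt of $\Delta_n\to U_1$ is given by
$S\mapsto S(1+w)$ and $v_n\mapsto T^{-2n^2}u$, with $w=\varpi^nT^{-n^2}u$. The
formula follows by untilting.
\end{proof}


\section{Morphisms to rigid spaces}\label{S:rigid}

The following proposition is the core of the paper.

\begin{proposition}\label{P:main}
Let $K$ be algebraically closed and let $f\colon X\to Z$ be a morphism to a
rigid space over $K$. Then $f(\xi)$ is a $K$-rational point.
\end{proposition}
\begin{proof}
Choose an affinoid open neighborhood $Z_\infty$ of $f(\xi_\infty)$ and embed it
as a closed subspace of a unit polydisc with coordinates $y=(y_1,\dots,y_m)$. It
contains $f(\xi)$. We omit $f$ from the notation when we pull back functions.
Suppose, for a contradiction, that $y(\xi)\in H^m$ does not belong to $K^m$.

All choices in Steps 1 and 2 are independent of $n$.

\smallskip
\emph{Step 1: charts.}
Choose a domain $D_\infty=D(\Sigma,\infty,\rho_\infty)$ that is mapped into
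$Z_\infty$. Put $D=D(\Sigma)$ and $\Sigma'=\Sigma\smallsetminus\{\infty\}$. For
each $c\in\Sigma'$, choose an affinoid open neighborhood $Z_c$ of $f(\xi_c)$,
embedded in a unit polydisc with coordinates $y^c$.

The point $\xi$ gives an $H$-rational point of $Z_H$. Both $y-y(\xi)$ and
$y^c-y^c(\xi)$ generate the maximal ideal of its analytic local ring. There are
therefore tuples $\Phi_c$ and $\Psi_c$ of convergent power series over $H$,
without constant terms, such that
\begin{equation}\label{E:transition}
y^c-y^c(\xi)=\Phi_c\bigl(y-y(\xi)\bigr),\qquad
y-y(\xi)=\Psi_c\bigl(y^c-y^c(\xi)\bigr)
\end{equation}
on the locus in $(Z_\infty)_H$ where $y-y(\xi)$ is sufficiently small. Let $J_c$
be the linear part of $\Psi_c$. Choose $C\geq1$ and $0<\omega_0\leq 1/(2C)$ such
that
\begin{equation}\label{E:estimates}
\|\Phi_c(h)\|\leq C\|h\|,\qquad
\|\Psi_c(\Phi_c(h))-J_c\Phi_c(h)\|\leq C\|h\|^2
\end{equation}
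for all $c\in\Sigma'$ and every tuple $h$ with $\|h\|\leq\omega_0$ in a
commutative Banach $H$-algebra with submultiplicative norm.

By the density statement in Notation~\ref{N:gauss}, we can choose a domain
$D_c=D(\Sigma_c,c,\rho_c)$ that is mapped into $Z_c$, and a matrix $J'_c$ over
$\sO(D_c)$ with
\begin{equation}\label{E:J}
|J_c-J'_c|\leq 1/(2C).
\end{equation}

\smallskip
\emph{Step 2: the size of the deformation.}
Put $e_a=\tau_a(y(\xi))\in H^m$. By Lemma~\ref{L:taylor}~(ii), there is $a_0>0$
with $e_{a_0}\neq0$. The positive number
\[
\omega=\max_{0<a\leq a_0}|e_a|\lambda^a
\]
tends to zero with $\lambda$. Fix $\lambda<1$ in $|K^\times|$ such that
$\omega\leq\omega_0$. Let $\Lambda$ be the finite set of exponents at which the
maximum is attained.

Let $Q$ be the quotient of $H\langle u^{1/p^\infty}\rangle$ obtained by
discarding all terms with exponent greater than $a_0$. For a real number
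$R\geq1$, put
\[
\Bigl\|\sum_a q_au^a\Bigr\|_R=\max_{a\leq a_0}|q_a|R^a .
\]
These norms on $Q$ are submultiplicative, complete and equivalent to each other.
For a fixed element, they are continuous and non-decreasing in $R$.

\smallskip
\emph{Step 3: the critical radius.}
From now on $n$ is large. By Lemma~\ref{L:convergence}, we have expansions
\begin{align*}
y&=\textstyle\sum_a h_au_n^a &&\text{on } D\times B_n\subseteq U_0,\\
y^c&=\textstyle\sum_a h^c_au_n^a &&\text{on } D_c\times B_n\subseteq U_0,
  \quad c\in\Sigma',\\
y&=\textstyle\sum_a g_av_n^a &&\text{on } D_\infty\times B_n\subseteq U_1.
\end{align*}
All coefficients have spectral norm at most $1$, and
$\epsilon_n=\max_{a>0}|h_a|$ tends to zero as $n\to\infty$. Evaluating the
coefficients at $\xi$, we form the following tuples of elements of $Q$:
\begin{align*}
h&=\sum_{a>0}h_au^a, & h^c&=\sum_{a>0}h^c_au^a,\\
E&=\sum_{a>0}e_a\pi^{na}T^{-n^2a}u^a, & g&=\sum_{a>0}g_aT^{-2n^2a}u^a .
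\end{align*}
Put $R_n=\lambda|\pi|^{-n}$, so that $\|E\|_{R_n}=\omega$. For large $n$ we have
$R_n>1$, $\|E\|_1<\omega$ and $\|h\|_1<\omega$. By continuity, there is
$R\in[1,R_n]$ with
\begin{equation}\label{E:critical}
\max\bigl(\|h\|_R,\|E\|_R\bigr)=\omega .
\end{equation}

Since $\epsilon_n\to0$, the identities~\eqref{E:transition} hold on $\Delta_n$
for large $n$. Thus $h^c=\Phi_c(h)$ and $h=\Psi_c(h^c)$ in $Q$. From
\eqref{E:estimates}, \eqref{E:J} and~\eqref{E:critical} we obtain
\begin{equation}\label{E:finite}
\|h-J'_ch^c\|_R\leq\omega/2\qquad\text{for } c\in\Sigma'.
\end{equation}

Next we compare the two expansions of $y$ on $\Delta_n$. The constant terms
$h_0$ and $g_0$ both have the value $y(\xi)$ at $\xi$, so Lemma~\ref{L:chart}
gives
\[
h-E-g=\sum_{0<a\leq a_0}\bigl(\tau(g_a)-g_a\bigr)T^{-2n^2a}u^a .
\]
We have $|\pi|^nR\leq\lambda$, and the coefficients $g_a$ tend to zero. By
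Lemma~\ref{L:taylor}~(i), the right-hand side is either zero or has norm
strictly less than $\|g\|_R$. Hence $\|g\|_R=\|h-E\|_R\leq\omega$ and
\begin{equation}\label{E:infinite}
\|h-E-g\|_R<\omega .
\end{equation}

\smallskip
\emph{Step 4: leading terms.}
Choose an exponent $a\in(0,a_0]$ at which the maximum in~\eqref{E:critical} is
attained. Since $|H|=|K|$, there is $\kappa\in K$ with $|\kappa|=R^a/\omega$.
The vectors
\[
\kappa h_a,\qquad \kappa\pi^{na}e_a,\qquad \kappa g_a
\]
have norm at most $1$ at $\xi$. Let $\alpha,\beta,\gamma\in F^m$ be their
reductions. By the choice of $a$, the vectors $\alpha$ and $\beta$ are not both
zero. By~\eqref{E:infinite},
\begin{equation}\label{E:leading}
\alpha=T^{-n^2a}\beta+T^{-2n^2a}\gamma .
\end{equation}
By~\eqref{E:finite}, the vector $\kappa J'_ch^c_a$ has norm at most $1$ at $\xi$
and reduction $\alpha$, for every $c\in\Sigma'$.

We have $|\kappa|\leq|\pi|^{-na}/\omega$. The spectral norms of
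$\kappa J'_ch^c_a$ on $D_c$ and of $\kappa g_a$ on $D_\infty$ are therefore at
most a constant times $|\pi|^{-na}$. By Lemma~\ref{L:poles}~(ii), there is
$C'>0$, independent of $n$ and $a$, such that with $M=C'(1+na)$ we have
\[
\ord_c(\alpha)\geq-M\quad(c\in\Sigma'),\qquad \ord_\infty(\gamma)\geq-M .
\]
By Lemma~\ref{L:poles}~(i), the vector $\alpha$ has no poles outside $\Sigma$.
The orders of a non-zero element of $F$ add up to zero, so
\begin{equation}\label{E:degree}
\ord_\infty(\alpha)\leq|\Sigma|M\qquad\text{if }\alpha\neq0 .
\end{equation}

Suppose that $\beta\neq0$. Then $|e_a|(|\pi|^nR)^a=\omega$. Since
$|\pi|^nR\leq\lambda$, this forces $a\in\Lambda$. Up to a factor in $k^\times$,
the vector $\beta$ depends only on $a$. Hence $a$ and $\ord_\infty(\beta)$ range
over finite sets that do not depend on $n$, and $M=O(n)$. The first term on the
right of~\eqref{E:leading} has order $n^2a+O(1)$ at infinity. The second has
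order at least $2n^2a-M$. For large $n$, it follows that $\alpha\neq0$ and
$\ord_\infty(\alpha)=n^2a+O(1)$. This contradicts~\eqref{E:degree}.

Thus $\beta=0$ and $\alpha\neq0$ for all large $n$. Now \eqref{E:leading}
and~\eqref{E:degree} give
\[
2n^2a\leq(|\Sigma|+1)\,C'(1+na),
\]
so $a=O(n^{-2})$. Since $\alpha\neq0$, we conclude that
\[
\omega=|h_a|R^a\leq\epsilon_n|\pi|^{-na}.
\]
The right-hand side tends to zero as $n\to\infty$, whereas $\omega>0$ is fixed.
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Let $X$ be as in Construction~\ref{C:X} and let $f\colon X\to Z$ be a morphism
to a rigid space. Let $z\in Z(K)$ be the image of the point $T=0$ of $P$. We
show that $f$ is the constant morphism with value $z$. This can be checked after
extending $K$, so we assume that $K$ is algebraically closed. By
Proposition~\ref{P:main} and Lemma~\ref{L:identity}, the restriction $f|_P$ is
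constant.

Fix $n$. Choose an affinoid open neighborhood of $z$ and let $y$ be a function
on it that vanishes at $z$. For a sufficiently small $\epsilon\in|K^\times|$,
the tubes $|u_n|\leq\epsilon$ in $U_0\cap X_n$ and $|v_n|\leq\epsilon$ in
$U_1\cap X_n$ are mapped into this neighborhood. On these tubes we can write
\[
y=\sum_{a>0}h_au_n^a,\qquad y=\sum_{a>0}g_av_n^a,
\]
with $h_a\in K\langle T^{1/p^\infty}\rangle$ and
$g_a\in K\langle S^{1/p^\infty}\rangle$. Suppose that some $g_a$ is non-zero,
and choose $a$ such that $|g_a|\epsilon^a$ is maximal. By Lemmas~\ref{L:chart}
and~\ref{L:taylor}~(i), we have $|h_a-T^{-2n^2a}g_a|<|g_a|$. After rescaling and
reducing, we obtain a non-zero element of
\[
k[T^{1/p^\infty}]\cap T^{-2n^2a}\,k[T^{-1/p^\infty}].
\]
This intersection is zero because $a>0$. Hence all $g_a$ vanish, and so do all
$h_a$ by Lemma~\ref{L:chart}. Thus $f$ is constant on both tubes.

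A point of $X$ of rank one lies in some $U_i\cap X_n$. It therefore lies on a
geometric fiber of the projection to $U_i\cap P$. This fiber is a perfectoid
unit disc over an algebraically closed field, and $f$ is constant on its subdisc
of radius $\epsilon$. By Lemma~\ref{L:identity}, applied over that field, $f$ is
constant on the whole fiber. So $f$ maps every point of rank one, and hence
every point, to the closed point $z$. A function on a perfectoid space that
vanishes at all points is zero. It follows that $f$ is constant.
\end{proof}


\section{Approximation by algebraic stacks}\label{S:stacks}

In this section $\pi$ is a variable, and all schemes, stacks and morphisms are
over $\Z[\pi]$. \emph{Torsion-free} means that $\pi$ is a non-zero divisor. A
\emph{$\pi$-adic formal scheme} $\fX$ is locally the formal spectrum of a
$\pi$-adically complete $\Z[\pi]$-algebra. We write $\fX_n$ for its reduction
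modulo $\pi^n$ and use the same notation for schemes. A morphism from $\fX$ to
an algebraic stack is a compatible system of morphisms from the $\fX_n$. It is
\emph{affine} if its restriction to one, and hence to every, $\fX_n$ is affine.

We recall dilatations, cf.~\cite[\S3.2]{BLR}. Let $M$ be a scheme and let
$Z\subseteq M_n$ be a locally closed subscheme. Consider the functor that sends
a torsion-free scheme $T$ to the set of morphisms $T\to M$ for which
$T_n\to M_n$ factors through $Z$. It is represented by a torsion-free scheme,
the \emph{dilatation} of $M$ along $Z$. To construct it, remove
$\overline{Z}\smallsetminus Z$ from $M$ and take the relative spectrum of
$\sO_M[I/\pi^n]\subseteq\sO_M[1/\pi]$, where $I$ is the ideal of $Z$.

\begin{proposition}\label{P:D}
Let $Y$ be a scheme of finite type over $\Z[\pi]/\pi^n$. Let $V=\coprod V_j$ be
the disjoint union of a finite affine open covering of $Y$. There is an
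algebraic stack $\sD(Y)$ of finite presentation over $\Z[\pi]$, with a smooth
presentation by an affine scheme $W$, that has the following properties.
\begin{enumerate}
\item For torsion-free schemes $T$, there is a natural equivalence
  $\sD(Y)(T)\simeq Y(T_n)$.
\item For a torsion-free scheme $T$ over $\sD(Y)$, there is a natural affine
  morphism $T_n\times_{\sD(Y)}W\to T_n\times_YV$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a closed immersion of $V$ in $\A^N$ over $\Z[\pi]/\pi^n$, and let $W$ be
the dilatation of $\A^N_{\Z[\pi]}$ along $V$. It is affine and of finite type.

Let $T$ be torsion-free and let $y\in Y(T_n)$. Let $W_y$ be the dilatation of
$\A^N_T$ along the locally closed subscheme $T_n\times_YV$. On torsion-free
$T$-schemes, it represents the points of $W$ whose reduction lies over $y$. We
claim that $W_y\to T$ is smooth and surjective and that
$(W_y)_n\to T_n\times_YV$ is affine.

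Where $\pi$ is invertible, $W_y$ is $\A^N$. Let $T'\subseteq T$ be an affine
open subset with $y(T'_n)\subseteq V_j$. Lift the composition
$T'_n\to V_j\to\A^N$ to a vector $\ell\in\sO(T')^N$. Remove from
$W_y\times_TT'$ the parts of the special fiber that lie over the components
$V_i$, $i\neq j$, of $V$. The remaining open subscheme represents the vectors
$x$ with $x\equiv\ell\pmod{\pi^n}$. The substitution $x=\ell+\pi^nz$ identifies
it with $\A^N_{T'}$. These open subschemes cover the special fiber of $W_y$, and
the claim follows.

Let $R$ be the scheme $W_y$ for $T=W$ and the tautological point
$y\colon W_n\to V\to Y$. For torsion-free $T$, the set $R(T)$ consists of the
pairs of points of $W(T)$ with the same image in $Y(T_n)$. This is an
equivalence relation. Both projections $R\to W$ are smooth, so the fiber powers
of $R$ over $W$ are torsion-free. By the Yoneda lemma, $R\rightrightarrows W$ is
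a smooth groupoid. It is of finite type over $\Z[\pi]$. Put $\sD(Y)=[W/R]$.

A scheme that is smooth over a torsion-free scheme is torsion-free. On
torsion-free schemes, $\sD(Y)$ is therefore the quotient sheaf $W/R$ for the
smooth topology. The functor $T\mapsto Y(T_n)$ is a sheaf, and by the claim $W$
surjects onto it. This proves (i). The algebraic spaces $T\times_{\sD(Y)}W$ and
$W_y$ are torsion-free and have the same torsion-free points. They are thus
isomorphic, and (ii) follows from the claim.
\end{proof}

Since $\sD(Y)$ is torsion-free, (i) characterizes it and makes it functorial.
The following is a more precise form of Theorem~\ref{T:B}.

\begin{theorem}\label{T:stacks}
Let $\fX$ be a quasi-compact and quasi-separated torsion-free $\pi$-adic formal
scheme. There is a cofiltered system $\{\sD_i\}$ of algebraic stacks of finite
presentation over $\Z[\pi]$, with compatible affine morphisms $\fX\to\sD_i$,
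such that
\[
\fX(\Spf A)=\varprojlim_i\sD_i(\Spec A)
\]
for every torsion-free and $\pi$-adically complete $\Z[\pi]$-algebra $A$.
\end{theorem}
\begin{proof}
By~\cite[Thm.~C.9]{TT}, each $\fX_n$ is an inverse limit, with affine transition
maps, of schemes of finite type over $\Z[\pi]/\pi^n$.

Let $\fX_n\to Y$ be any affine morphism to such a scheme. For an affine open
subset $\Spf A\subseteq\fX$, Proposition~\ref{P:D}~(i) gives a morphism
$\Spec A\to\sD(Y)$. These morphisms are compatible with restriction, up to
unique $2$-isomorphisms. They therefore glue to a morphism $\fX\to\sD(Y)$. By
Proposition~\ref{P:D}~(ii), the fiber product $\fX_n\times_{\sD(Y)}W$ is affine
over $\fX_n\times_YV$. The latter is an affine scheme, since $V$ is affine and
$\fX_n\to Y$ is affine. As $W$ is an affine presentation, $\fX\to\sD(Y)$ is
affine.

Consider the category of all pairs $(n,\fX_n\to Y)$ as above. A morphism
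$(m,Y')\to(n,Y)$, for $m\geq n$, is a morphism $Y'_n\to Y$ under $\fX_n$. It
induces a morphism $\sD(Y')\to\sD(Y)$ under $\fX$. If $\fX_m=\varprojlim Y'$,
then $\fX_n=\varprojlim Y'_n$. Hence every morphism $\fX_n\to Y$ factors through
some $Y'_n$, and two factorizations agree after refining $Y'$. The category is
thus cofiltered. Finally,
\[
\varprojlim_{(n,Y)}\sD(Y)(\Spec A)=\varprojlim_{(n,Y)}Y(A/\pi^n)
=\varprojlim_n\fX_n(A/\pi^n)=\fX(\Spf A).\qedhere
\]
\end{proof}

\begin{remark}
The transition maps need not be representable. If $Y=\A^1$ over
$\Z[\pi]/\pi^n$, then $\sD(Y)$ is the quotient of $\A^1$ by the action
$x\mapsto x+\pi^nz$ of $\mathbb{G}_a$. The map from level $n+1$ to level $n$ is
multiplication by $\pi$ on $\mathbb{G}_a$, so it kills the stabilizers in the
special fiber.
\end{remark}


\section{Applications}\label{S:appl}

We return to the first two questions of the introduction.

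\begin{corollary}\label{C:limit}
The perfectoid space $X$ is not a tilde-limit, in the sense
of~\cite[Def.~2.4.1]{SW}, of rigid spaces over $K$ or over a complete
non-archimedean subfield of $K$. Its functor of points on perfectoid spaces is
not an inverse limit of functors of points of such rigid spaces. No hypothesis
on the transition maps is needed.
\end{corollary}
\begin{proof}
A morphism from $X$ to a rigid space $Z$ over a subfield factors through $Z_K$.
By Theorem~\ref{T:A}, it identifies the two $K$-points $T=0$ and $S=0$ of $P$.
In either kind of limit, some projection would separate these points.
\end{proof}

\begin{remark}
The failure is not caused by the singularities of $X$ along $P$. If we omit the
relations $u_iu_j=0$ and $v_iv_j=0$ in Construction~\ref{C:X}, we obtain a
perfectoid space glued from two polydiscs of countably infinite dimension. It
contains $X$, so Corollary~\ref{C:limit} holds for it as well.
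\end{remark}

\begin{corollary}\label{C:formal}
The formal scheme $\fX$ of Construction~\ref{C:X} is affine over an algebraic
stack of finite presentation over $\Z[\pi]$. It is not affine over any formal
scheme that is locally of finite type over $\Spf\Z[[\pi]]$ or over
$\Spf K^\circ$.
\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{T:B}. For the second, suppose that
$\fX\to\fZ$ is such an affine morphism. After base change, we may assume that
$\fZ$ is locally of finite type over $\Spf K^\circ$. By Theorem~\ref{T:A}, the
induced morphism of generic fibers is constant. The specialization map from $P$
to its special fiber is surjective. Hence the special fiber of $P$ is a closed
subscheme of a single fiber of $\fX\to\fZ$, and so it is affine. But it is the
perfection of the projective line over the residue field of $K$, which is not
affine.
\end{proof}


\end{document}
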